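\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\FF}{{\mathcal F}}
\newcommand{\BE}{{\mathbb E}}
\newcommand{\BN}{{\mathbb N}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\fch}{{\mathbf 1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Large time behaviour of semilinear equations with Dirichlet
operators and measure data: a proof by stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Klimsiak and Rozkosz on the
convergence of solutions of $\partial_tu-Lu=f(x,u)+g(x,u)\cdot\mu$ to
the stationary solution. Here $L$ is the generator of a semi-Dirichlet
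form, $\mu$ is a positive smooth measure and $f,g$ are nonincreasing in
$u$. We follow the two solutions along the associated Markov process
and stop when they first cross. The proof uses no backward stochastic
differential equations, no stochastic calculus and no approximation of
the data. It needs fewer hypotheses, and it lowers the constant in the
rate of convergence from $3$ to the optimal value $1$.
\end{abstract}
{\bf Mathematics Subject Classification (2020):} Primary: 35B40, 35K58;
Secondary: 60J45.
\smallskip\\
{\bf Keywords:} Semilinear equation, Dirichlet operator, Smooth measure,
Rate of convergence, Maximum principle, Stopping time.

\section{Introduction}\label{sec1}

Let $L$ be the generator of a regular lower bounded semi-Dirichlet form
$(B,V)$ on $L^2(E;m)$, let $\tilde\mu$ be a positive smooth measure on
$E$, and let $\mu=dt\otimes\tilde\mu$. This note concerns the Cauchy
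problem
\begin{equation}\label{par}
\partial_tu-Lu=f(x,u)+g(x,u)\cdot\mu\quad\mbox{in }(0,\infty)\times E,
\qquad u(0,\cdot)=\varphi,
\end{equation}
and its stationary counterpart
\begin{equation}\label{ell}
-Lv=f(x,v)+g(x,v)\cdot\tilde\mu\quad\mbox{in }E,
\end{equation}
where $f$ and $g$ are nonincreasing in the second variable. A term
$\lambda u$ with $\lambda\ge0$ can be absorbed in $L$. We write $(P_t)$
for the semigroup, $R_0$ for the potential operator, and
\[
\nu=|f(\cdot,0)|\cdot m+|g(\cdot,0)|\cdot\tilde\mu .
\]

Suppose that $R_0\nu<\infty$ and $P_T|\varphi|\to0$ quasi-everywhere
(q.e.). The main theorem of Klimsiak and Rozkosz \cite[Theorem 5.1]{KR}
states that, for q.e.\ $x\in E$, solutions $u,v$ of \eqref{par},
\eqref{ell} satisfy
\begin{equation}\label{lim}
\lim_{T\to\infty}u(T,x)=v(x)
\end{equation}
and
\begin{equation}\label{rate3}
|u(T,x)-v(x)|\le 3P_T|\varphi|(x)+3P_TR_0\nu(x),\quad T>0.
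\end{equation}
It is also assumed there that $\varphi\in L^1(E;m)$, that
$R_0\tilde\mu<\infty$ q.e., and that $f,g$ are quasi-integrable in the
first variable and continuous in the second. We prove the theorem
without these additional assumptions and with $1$ in place of $3$. As in
the original statement, the solutions are given. We neither prove nor
use an existence theorem.

The proof in \cite{KR}, which develops the method of \cite{K:JEE},
represents $u$ and $v$ by backward stochastic differential equations
(BSDEs). These are solved on finite intervals by truncation and
localization. The Meyer--Tanaka formula shows that the solutions form a
Cauchy sequence as the horizon grows, and a second localization
identifies the limit. The closest later result known to us is
\cite[Theorem 3.3, Proposition 4.1]{KR:stop}. It gives a bound of the
type \eqref{rate3}, already with constant $1$, for optimal stopping
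problems without the measure term, and it rests on existence and
stability theorems for reflected BSDEs. One can also compare given
solutions directly by the Meyer--Tanaka formula, as is done for elliptic
equations in \cite[Proposition 4.2]{K:red}.

Our proof replaces all these tools by one stopping time. Let $X$ be the
process generated by $L$. Continue $u(T-t,X_t)$ by zero for $t\ge T$,
and stop as soon as it no longer exceeds $v(X_t)$. Before that moment
the nonlinear terms are ordered, and at that moment the solutions are
ordered. What is left of $u(T,x)-v(x)$ is the contribution of
$\varphi(X_T)$ and that of $f(\cdot,0)$, $g(\cdot,0)$ after time $T$.
These are the two terms in \eqref{rate3}.

The ingredients are not new. The continuation by zero comes from
\cite[(4.5)]{KR}. Stopping at a first entrance time is the classical way
to prove Hunt's maximum principle for potentials. That principle, in its
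analytic form, is applied to semilinear equations on balayage spaces in
\cite{BaH} and \cite[Section 4]{BoH}, and crossing times appear in
comparison theorems for recursive utility \cite{HHJ}. Our point is that
this argument, applied to the formulas which define $u$ and $v$, gives
the whole theorem.

The proof is in Section \ref{sec3}. There, as in \cite[Section 5]{KR},
the value $u(T,x)$ is the one given by the Feynman--Kac formula. Some
such convention is unavoidable, because solutions of \eqref{par} are
defined only up to parabolic exceptional sets. Section \ref{sec4} is a
supplement which justifies the convention for an arbitrary solution, a
point left implicit in \cite{KR}.

\section{Preliminaries}\label{sec2}

Throughout, $E$ is a locally compact separable metric space, $m$ is a
Radon measure with full support, and $(B,V)$ is a regular lower bounded
semi-Dirichlet form on $L^2(E;m)$ in the sense of \cite{O}. In
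particular, it satisfies the sector condition.

\subsection{Markov processes and additive functionals}

Let $(X,\BP_x)$ be the Hunt process of $(B,V)$, with its usual augmented
filtration $(\FF_t)$ and cemetery $\partial$. We put $X_\infty=\partial$
and let all functions vanish when the space variable equals $\partial$.
Thus $P_t\psi(x)=\BE_x\psi(X_t)$. Let $A$ be the positive continuous
additive functional with Revuz measure $\tilde\mu$. Besides the strong
Markov property, Section \ref{sec3} uses only the following textbook
facts.
\begin{enumerate}
\item[(F1)] Every exceptional set is contained in a \emph{properly
exceptional} set, that is, a Borel exceptional set $N$ which $X$ almost
surely never visits if it starts outside $N$ (see \cite[Chapter 3]{O},
or \cite[Section 4.1]{FOT} for symmetric forms).
\item[(F2)] If $\xi$ is integrable, there is a c\`adl\`ag adapted process
equal to $\BE_x(\xi|\FF_\tau)$ at every stopping time $\tau$. Two
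optional processes which agree a.s.\ at every finite stopping time are
indistinguishable. The first entrance time of an optional process into a
Borel set is a stopping time. (See \cite[Chapters IV, VI]{DM}.)
\end{enumerate}

For a measurable process $Y$ we write
\[
F(dt,Y_t)=f(X_t,Y_t)\,dt+g(X_t,Y_t)\,dA_t ,
\]
and we define $|F|(dt,Y_t)$ in the same way with $|f|,|g|$ in place of
$f,g$. These random measures have no atoms. By definition
$R_0\nu(x)=\BE_x\int_0^\infty|F|(dt,0)$, so the Markov property gives
\begin{equation}\label{tail}
P_TR_0\nu(x)=\BE_x\int_T^\infty|F|(dt,0).
\end{equation}

\subsection{Probabilistic solutions}

We keep only the following part of hypotheses (E1)--(E6) of \cite{KR}.
\begin{enumerate}
\item[(H1)] The functions $\varphi:E\to\BR$ and $f,g:E\times\BR\to\BR$
are Borel, and $f(x,\cdot)$, $g(x,\cdot)$ are nonincreasing for every
$x\in E$.
\item[(H2)] $R_0\nu<\infty$ q.e.
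\end{enumerate}

A Borel set $Z\subset(0,\infty)\times E$ is called \emph{parabolic
exceptional} if the function
\[
h_Z(T,x)=\BP_x\big((T-t,X_t)\in Z\mbox{ for some }t\in(0,T)\big)
\]
vanishes $dt\otimes m$-a.e.

\begin{definition}
(a) A Borel function $v:E\to\BR$ is a solution of \eqref{ell} if, for
q.e.\ $x$,
\begin{equation}\label{defv}
v(x)=\BE_x\int_0^\infty F(dt,v(X_t)).
\end{equation}
(b) A Borel function $u:(0,\infty)\times E\to\BR$ is a solution of
\eqref{par} if, for all $(T,x)$ outside a parabolic exceptional set,
\begin{equation}\label{defu}
u(T,x)=\BE_x\Big(\varphi(X_T)+\int_0^TF(dt,u(T-t,X_t))\Big).
\end{equation}
\end{definition}

To say that \eqref{defv} or \eqref{defu} holds at a point includes
absolute convergence: the right-hand side is finite with $|\varphi|,|F|$
in place of $\varphi,F$. Both formulas hold trivially at $x=\partial$.

These are the definitions of \cite{KR}, in the form (5.5), (5.6) which
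they take there for data independent of time. Indeed, in that case the
space-time process is $(s+t,X_t)$, and by Fubini's theorem the Revuz
measure of $A$ with respect to it is $dt\otimes\tilde\mu$.

In \cite[Section 5]{KR}, formula \eqref{defu} gives the value $u(T,x)$
for q.e.\ $x$ and all $T>0$. We need slightly less, and call a solution
$u$ \emph{precise} if, for q.e.\ $x$, formula \eqref{defu} holds for
every $T>0$ such that $P_T|\varphi|(x)<\infty$.

\section{Large time asymptotics}\label{sec3}

From now on we assume (H1), (H2), and $u,v$ are solutions of
\eqref{par}, \eqref{ell}. Let $N$ be a properly exceptional set outside
which \eqref{defv} holds and $R_0\nu<\infty$. We call $(T,x)$
\emph{admissible} if $x\in E\setminus N$ and, for every stopping time
$\tau$, formula \eqref{defu} holds at $(T-\tau,X_\tau)$ $\BP_x$-a.s.\ on
$\{\tau<T\}$.

\begin{proposition}\label{prop}
If $(T,x)$ is admissible, then
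\begin{equation}\label{rate}
|u(T,x)-v(x)|\le P_T|\varphi|(x)+P_TR_0\nu(x).
\end{equation}
\end{proposition}

\begin{proof}
For $t\in[0,\infty]$ put
\[
U_t=u(T-t,X_t)\ \mbox{ if }t<T,\qquad U_t=0\ \mbox{ if }t\ge T,\qquad
W_t=v(X_t).
\]
The variables $\xi=\varphi(X_T)+\int_0^TF(dt,U_t)$ and
$\eta=\int_0^\infty F(dt,W_t)$ are integrable, with means $u(T,x)$ and
$v(x)$. Let $\tau\le\infty$ be a stopping time. The strong Markov
property, together with \eqref{defu} at $(T-\tau,X_\tau)$ and
\eqref{defv} at $X_\tau$, gives
\begin{align}
\BE_x(\xi|\FF_\tau)&=U_\tau+\varphi(X_T)\fch_{\{\tau\ge T\}}
+\int_0^{\tau\wedge T}F(dt,U_t),\label{stopu}\\
\BE_x(\eta|\FF_\tau)&=W_\tau+\int_0^{\tau}F(dt,W_t).\label{stopv}
\end{align}
Since $u,v$ are Borel, $U$ and $W$ are optional. By \eqref{stopu},
\eqref{stopv} and (F2) they are therefore a.s.\ c\`adl\`ag on
$[0,\infty)$.

Now let
\[
\sigma=\inf\{t\ge0:U_t\le W_t\}.
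\]
Then $U_\sigma\le W_\sigma$, by right continuity if $\sigma<\infty$, and
because both sides vanish if $\sigma=\infty$. On $[0,\sigma)$ we have
$W<U$, so by (H1),
\[
\int_0^\sigma F(dt,W_t)\ge\int_0^\sigma F(dt,U_t)
=\int_0^{\sigma\wedge T}F(dt,U_t)+\int_{\sigma\wedge T}^\sigma F(dt,0).
\]
Subtract \eqref{stopv} from \eqref{stopu} with $\tau=\sigma$ and take
expectations. We obtain
\begin{equation}\label{key}
u(T,x)-v(x)\le\BE_x\Big(\varphi(X_T)\fch_{\{\sigma\ge T\}}
-\int_{\sigma\wedge T}^\sigma F(dt,0)\Big).
\end{equation}
If we take $\sigma=\inf\{t\ge0:U_t\ge W_t\}$ instead, all these
inequalities are reversed. In both cases \eqref{tail} shows that the
right-hand side of \eqref{key} has absolute value at most
$P_T|\varphi|(x)+P_TR_0\nu(x)$.
\end{proof}

\begin{theorem}\label{main}
Assume {\rm(H1), (H2)}. Let $u$ be a precise solution of \eqref{par} and
$v$ a solution of \eqref{ell}. Then for q.e.\ $x\in E$ the estimate
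\eqref{rate} holds for all $T>0$. If moreover $P_T|\varphi|\to0$ q.e.\
as $T\to\infty$, then \eqref{lim} holds for q.e.\ $x\in E$.
\end{theorem}

\begin{proof}
Choose $N$ so that it also contains the exceptional set in the
definition of a precise solution. Let $x\notin N$ and $T>0$. We may
assume that $P_T|\varphi|(x)<\infty$. If $\tau$ is a stopping time, then
a.s.\ on $\{\tau<T\}$ we have $X_\tau\notin N$ and
\[
P_{T-\tau}|\varphi|(X_\tau)=\BE_x\big(|\varphi(X_T)|\,\big|\,\FF_\tau\big)
<\infty .
\]
Hence $(T,x)$ is admissible and \eqref{rate} holds. Finally,
$P_TR_0\nu(x)\to0$ by \eqref{tail} and dominated convergence.
\end{proof}

\begin{remark}
(i) The constant $1$ is optimal in both terms. Let $\varphi\ge0$, $g=0$
and $f(x,y)=-\beta(x)$ with $\beta\ge0$. Then
$u(T,\cdot)=P_T\varphi-\int_0^TP_t\beta\,dt$ and $v=-R_0\beta$, so
\eqref{rate} is an equality.
\smallskip\\
(ii) Let $\lambda>0$ and let $R_\lambda$ be the resolvent of $L$. For
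the operator $L-\lambda$ the estimate reads
\[
|u(T,x)-v(x)|\le e^{-\lambda T}P_T(|\varphi|+R_\lambda\nu)(x).
\]
This is \cite[Corollary 5.2]{KR} with constant $1$. For applications to
concrete operators see \cite[Section 6]{KR}.
\end{remark}

\section{Versions of solutions}\label{sec4}

Neither \eqref{lim} nor \eqref{rate3} can hold q.e.\ for every version of
$u$. Take Brownian motion killed on leaving $E=(0,1)$, and zero data.
Then $v=0$, the indicator of $\BN\times\{1/2\}$ is a solution of
\eqref{par}, and the point $1/2$ is not exceptional. We show here that
the right-hand side of \eqref{defu} always defines a version for which
the conclusions of Theorem \ref{main} hold.

We use two more standard facts. First, $P_t\psi=e^{tL}\psi$ $m$-a.e.\ for
bounded Borel $\psi\in L^2(E;m)$, and by the sector condition
$t\mapsto e^{tL}$ is analytic in operator norm on $(0,\infty)$ (see
\cite[Section I.2]{MR}). Second, if $m(C)=0$, then $R_\alpha\fch_C=0$
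q.e.\ for large $\alpha$, because this function is quasi-continuous and
vanishes $m$-a.e.\ (see \cite[Chapter 3]{O}).

\begin{lemma}\label{polar}
If $Z$ is parabolic exceptional, then for q.e.\ $x\in E$ we have
$h_Z(T,x)=0$ for all $T>0$.
\end{lemma}

\begin{proof}
By Fubini's theorem there are a countable dense set $Q\subset(0,\infty)$
and a Borel $m$-null set $C$ such that $h_Z(r,\cdot)\le\fch_C$ for
$r\in Q$. By the Markov property at time $T-r$,
\[
h_Z(T,x)=\lim_{Q\ni r\uparrow T}\BE_xh_Z(r,X_{T-r})
\le\sup_{t>0}P_t\fch_C(x).
\]
It remains to show that this supremum vanishes q.e. We bound it by means
of the time derivative, a device familiar from \cite[Chapter III]{St}.
Let $0<a<b$ and let $O\supset C$ be an open set of finite measure. By
right continuity of $X$ and Fatou's lemma,
$P_t\fch_O\le\liminf_{s\downarrow t}P_s\fch_O$. Hence
\[
\sup_{a<t<b}P_t\fch_C\le\sup_{t\in(a,b)\cap\BQ}P_t\fch_O
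\le e^{aL}\fch_O+\int_a^b|Le^{tL}\fch_O|\,dt\quad m\mbox{-a.e.}
\]
The $L^2$-norm of the right-hand side is at most $c(a,b)\,m(O)^{1/2}$,
and $m(O)$ can be made arbitrarily small. Letting $a\downarrow0$ and
$b\uparrow\infty$, we find a Borel $m$-null set $C'$ such that
$P_t\fch_C\le\fch_{C'}$ for all $t>0$. For q.e.\ $x$ we have
$R_\alpha\fch_{C'}(x)=0$, so $P_s\fch_{C'}(x)=0$ for a.e.\ $s>0$. Given
$t>0$, choose such an $s<t$. Then
$P_t\fch_C(x)=P_sP_{t-s}\fch_C(x)\le P_s\fch_{C'}(x)=0$.
\end{proof}

\begin{theorem}\label{version}
Assume {\rm(H1), (H2)} and let $u,v$ be any solutions of \eqref{par},
\eqref{ell}. Let $\hat u$ be the right-hand side of \eqref{defu} where
it converges absolutely, and $\hat u=u$ elsewhere, so that $\hat u=u$
outside a parabolic exceptional set. Then, for q.e.\ $x\in E$, absolute
convergence takes place for every $T>0$ with $P_T|\varphi|(x)<\infty$,
and the conclusions of Theorem \ref{main} hold for $\hat u$.
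\end{theorem}

\begin{proof}
Let $Z$ be a parabolic exceptional set outside which \eqref{defu} holds.
By Lemma \ref{polar} we can choose $N$ so that $h_Z(T,x)=0$ for all
$x\notin N$, $T>0$. Then every $(T,x)\notin Z$ with $x\notin N$ is
admissible. Define $U,W$ as in the proof of Proposition \ref{prop}.

Step 1. We show, by Doob's crossing argument, that at admissible points
\begin{equation}\label{abs}
\BE_x\int_0^T|F|(dt,U_t)\le P_T|\varphi|(x)+5R_0\nu(x).
\end{equation}
Let $\varepsilon>0$, $\sigma_0=0$ and, for $k\ge1$,
\[
\tau_k=\inf\{t\ge\sigma_{k-1}:U_t>\varepsilon\}\wedge T,\qquad
\sigma_k=\inf\{t\ge\tau_k:U_t\le0\}.
\]
Then $\sigma_k\le T$ and $U_{\sigma_k}\le0\le U_{\tau_k}$. Comparing the
expectations of \eqref{stopu} at $\tau_k$ and at $\sigma_k$, we get
\[
-\BE_x\int_{\tau_k}^{\sigma_k}F(dt,U_t)
\le\BE_x\big(\varphi^+(X_T)\fch_{\{\tau_k<T=\sigma_k\}}\big).
\]
The events on the right are disjoint. The intervals $[\tau_k,\sigma_k)$
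are disjoint too, and they cover $\{t:U_t>\varepsilon\}$ because $U$ is
c\`adl\`ag. On these intervals $U>0$, so
$|F|(dt,U_t)\le-F(dt,U_t)+2|F|(dt,0)$ by (H1). Summing over $k$ and
letting $\varepsilon\downarrow0$ shows that the set $\{U>0\}$ contributes
at most $P_T\varphi^+(x)+2R_0\nu(x)$ to the left-hand side of
\eqref{abs}. Likewise $\{U<0\}$ contributes at most
$P_T\varphi^-(x)+2R_0\nu(x)$, and $\{U=0\}$ at most $R_0\nu(x)$.

Step 2. Let $x\notin N$, $P_T|\varphi|(x)<\infty$ and $0<s<T$. Almost
surely, either $X_s=\partial$ or $(T-s,X_s)$ is admissible. By the
Markov property, \eqref{abs} and \eqref{tail},
\[
\BE_x\int_s^T|F|(dt,U_t)\le P_T|\varphi|(x)+5R_0\nu(x).
\]
Letting $s\downarrow0$ proves the absolute convergence. The Markov
property and dominated convergence now give
\[
\hat u(T,x)-v(x)=\lim_{s\downarrow0}\BE_x(U_s-W_s).
\]
By Proposition \ref{prop} at $(T-s,X_s)$,
\[
\BE_x|U_s-W_s|\le P_sP_{T-s}(|\varphi|+R_0\nu)(x)
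=P_T|\varphi|(x)+P_TR_0\nu(x).
\]
Thus $\hat u$ satisfies \eqref{rate}, and \eqref{lim} follows as before.
\end{proof}

\end{document}
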